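\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\rA{\mathsf{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Systems with variably hierarchical coefficients]{Higher order elliptic and parabolic systems with variably hierarchical BMO coefficients in almost layered domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

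\subjclass[2020]{35K52, 35J58, 35R05}
\keywords{Higher order systems, measurable coefficients, dimension reduction, irregular domains, Muckenhoupt weights}

\begin{abstract}
Unique solvability in weighted mixed-norm Sobolev spaces, for all exponents in $(1,\infty)$, is obtained for the Dirichlet problem for divergence form parabolic and elliptic systems of order $2m$. In coordinates which may change with the location and the scale, a leading coefficient attached to a derivative in $x_k$, $k\ge2$, is allowed to be merely measurable in $(t,x_1,\ldots,x_{k-1})$. For no single coefficient can $x_k$ be added to this list. At small scales the domain only has to be close to a union of parallel slabs, so that Reifenberg flat domains, cusps, and thin necks are covered. The proof rests on a theorem which removes a direction of translation invariance without changing the critical exponents.
\end{abstract}

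\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the $L_p$-theory of the Dirichlet problem for the system
\begin{equation}\label{main}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha,
\qquad
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(a_{\alpha\beta}D^\beta u),
\end{equation}
and for its elliptic counterpart. Here $u$ takes values in $\bC^n$, the point $x$ ranges over an open set $\Omega\subset\bR^d$, and the $a_{\alpha\beta}(t,x)$ are bounded measurable complex matrices satisfying the strong ellipticity condition \eqref{ell}.

Dong and Kim \cite{DK11} solved \eqref{main} for all $p\in(1,\infty)$ in the whole space, in a half space, and in Reifenberg flat domains. Their leading coefficients are \emph{variably partially BMO}, a notion due to Krylov \cite{Kr09}: on each small cylinder they are close in the mean to functions of a single spatial variable $y_1$, whose direction depends on the cylinder. We weaken both the hypothesis on the coefficients and the hypothesis on the domain.

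Our first aim is to allow more measurable variables. Let $k$ be the largest index such that $D_k$ occurs in $D^\alpha$ or $D^\beta$. If $k\ge2$, we only ask that $a_{\alpha\beta}$ be close to a measurable function of $(t,y_1,\ldots,y_{k-1})$. There is one leading coefficient with $k=1$, and it has to be close to a function of $t$ or to a function of $y_1$. The coordinates, as well as the choice between $t$ and $y_1$, may depend on the cylinder. Thus, when $d\ge2$, a coefficient attached to $D_d$ needs regularity in only one of the $d+1$ variables, whereas in \cite{DK11} it needs regularity in $d$ of them. The conclusion becomes false if even one coefficient is allowed to be measurable in the next variable $y_k$ as well.

Our second aim is to go beyond Reifenberg flat domains. We assume that in each small ball the complement of $\Omega$ is close in the Hausdorff sense to the complement of $\{y_1\in E\}$, where $E$ is an \emph{arbitrary} open subset of $\bR$. Reifenberg flatness corresponds to half lines $E$. Neither $\Omega$ nor its complement has to satisfy a measure density condition.

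Let us compare this with earlier work. The estimates of \cite{DK11} were extended to mixed norms with Muckenhoupt weights in \cite{DK18}, for the same coefficients and domains. Higher order systems with coefficients measurable in $t$ and BMO in all of $x$ were treated in \cite{DKbmo} and, with weights and in Reifenberg flat domains, by Choi and Kim \cite{CK}. Neither of these two classes of coefficients contains the other. Under \eqref{ell}, ours contains both. (We do not treat the weaker Legendre--Hadamard condition used in \cite{DKbmo}.) More is known when $m=1$. Second order systems in which all leading coefficients but one are measurable in $(t,x_1)$ were studied in \cite{DKpart}; see \cite{BW10,BPW13} for measurable coefficients in Reifenberg flat domains. The hierarchical pattern itself is due to Dong \cite[Section 6]{Dong12}, which together with \cite{DK11,DK18} is the work closest to ours. He proved $L_p$-solvability under this pattern for second order scalar equations, in divergence and nondivergence form, in the whole space and in one fixed coordinate system. To our knowledge, for $m\ge2$ Theorem \ref{thm1} is new already in $L_p(\bR^{d+1})$ with fixed coordinates. For $m=1$ it extends the divergence form result of \cite{Dong12} to systems, variable coordinates, irregular domains, and weights.

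The proofs in \cite{DK11} rely on pointwise bounds for the $m$th derivatives of solutions of the model systems, and those in \cite{Dong12} on an anisotropic scaling and an induction on the number of coordinates. We also use an induction on the dimension, but we need neither pointwise bounds nor mean oscillation estimates. Suppose that the coefficients and the domain are invariant under translations in $x_d$. On each slice $x_d=\text{const}$, the derivatives $D_d^ku$ of a solution solve an infinite system in one variable less, coupled only through lower-order terms. Each passage through such a term improves integrability by a fixed amount. This yields Theorem \ref{thm3}: the critical exponents depend only on the coefficients which are not attached to $D_d$. Bootstrap arguments for second order systems appear in \cite{DKpart,Dong12}. For second order elliptic operators in the whole space, Auscher, B\"ohnlein, and Egert \cite{ABE} gave a related description of the Meyers exponent through the family of lower dimensional operators produced by a partial Fourier transform.

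To pass from model problems to general ones we compare solution operators, using a cutoff near the boundary as in \cite{DK11}. The difference of the two operators is not small in general, because the hypothesis at a given scale says nothing about the shape of much thinner parts of $\Omega$. It becomes small after composition with a lower-order term and another solution operator (Lemma \ref{lemcomp}), and this is enough. The real variable argument which concludes the proof goes back to Caffarelli and Peral \cite{CP} and Shen \cite{Shen}; see also \cite{AM} for weights.

The results are stated in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} contain estimates which require no structure of the coefficients. The model problems are solved in Section \ref{sec5} and perturbed in Section \ref{sec6}. The solvability theorems are proved in Section \ref{sec7}, and the counterexamples are given in Section \ref{sec8}.

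\section{Main results}\label{sec2}

Let $d,m,n\ge1$. For $X=(t,x)$ we use the two-sided cylinders
$$
Q_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x),\qquad Q_r=Q_r(0),
$$
which are the balls of the metric given by $|X|=\max\{|t|^{1/(2m)},|x|\}$. The average of $f$ over a set $A$ is $(f)_A$, and $\|\cdot\|_p$ is the norm of $L_p(\bR^{d+1})$. The conjugate exponent of $p$ is $p'$. We set $\Omega_T=(-\infty,T)\times\Omega$ and $\Omega^c=\bR^d\setminus\Omega$. Functions on $\Omega$ are extended by zero, and equations are understood in the sense of distributions.

The lower-order coefficients are bounded by a constant $K\ge1$. The family $a=\{a_{\alpha\beta}\}_{|\alpha|=|\beta|=m}$ of leading coefficients satisfies, for some $\delta\in(0,1)$,
\begin{equation}\label{ell}
|a_{\alpha\beta}|\le\delta^{-1},\qquad
\Re\sum_{|\alpha|=|\beta|=m}(a_{\alpha\beta}\xi_\beta,\xi_\alpha)\ge\delta\sum_{|\alpha|=m}|\xi_\alpha|^2
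\quad\text{for all }\xi_\alpha\in\bC^n.
\end{equation}
Under a rigid motion of $\bR^d$ we transform $a$ so as to preserve the form $\sum(a_{\alpha\beta}D^\beta u,D^\alpha\phi)$. This changes $\delta$ at most by a factor depending on $d$ and $m$.

Put $k(\alpha,\beta)=\max\{j:\alpha_j+\beta_j>0\}$. A measurable family $\bar a$ satisfying \eqref{ell} is called \emph{hierarchical} if
\begin{itemize}
\item $\bar a_{\alpha\beta}$ depends only on $(t,x_1,\ldots,x_{k-1})$ whenever $k=k(\alpha,\beta)\ge2$;
\item $\bar a_{me_1,me_1}$ depends only on $t$, or only on $x_1$.
\end{itemize}
A set $E\times\bR^{d-1}$, with $E\subset\bR$ open, is called \emph{layered}. The cases $E=\emptyset$ and $E=\bR$ are allowed.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0\in(0,\infty)$ with the following property. For every $X=(t,x)\in\bR^{d+1}$ and $r\in(0,R_0]$ there are a Cartesian coordinate system in $\bR^d$ and, in this system, a hierarchical family $\bar a$ and a layered set $G$ such that
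\begin{equation}\label{assa}
\max_{|\alpha|=|\beta|=m}\int_{Q_r(X)\cap(\bR\times\Omega)}|a_{\alpha\beta}-\bar a_{\alpha\beta}|\le\gamma|Q_r|
\end{equation}
and
\begin{equation}\label{assb}
\begin{aligned}
\dist(z,G^c)&\le\gamma r\quad\text{for }z\in B_r(x)\setminus\Omega,\\
\dist(z,\Omega^c)&\le\gamma r\quad\text{for }z\in B_r(x)\setminus G.
\end{aligned}
\end{equation}
\end{assumption}

We use the function spaces of \cite{DK18}. Write $x=(\hat x,\check x)\in\bR^{d_1}\times\bR^{d_2}$, where $d_1,d_2\ge0$ and $d_1+d_2=d$. Let $p_1,p_2\in(1,\infty)$, and let $w_1\in A_{p_1}(\bR^{d_1})$ and $w_2\in A_{p_2}(\bR\times\bR^{d_2})$ be Muckenhoupt weights with constants at most $K_0$. For weights depending on $t$, the Muckenhoupt condition refers to parabolic cylinders. Set
$$
\|f\|_{\bL}=\bigg(\int_{\bR\times\bR^{d_2}}\Big(\int_{\bR^{d_1}}|f|^{p_1}w_1\,d\hat x\Big)^{p_2/p_1}w_2\,d\check x\,dt\bigg)^{1/p_2}
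$$
and $\|f\|_{\bL(\Omega_T)}=\|1_{\Omega_T}f\|_\bL$. Let $\mathring\cW(\Omega_T)$ be the closure of the restrictions to $\Omega_T$ of functions in $C_0^\infty(\bR\times\Omega)$ in the norm $\sum_{|\alpha|\le m}\|D^\alpha u\|_{\bL(\Omega_T)}$. The time derivative of a solution is controlled by the equation. In particular, when $\bL=L_p$, mollification in $t$ shows that the solutions in $\mathring\cW(\Omega_T)$ are exactly the solutions in the space $\mathring\cH^m_p(\Omega_T)$ of \cite{DK11}.

Here is the main result.

\begin{theorem}\label{thm1}
There are positive constants $\gamma$, $\Lambda$, and $N$, depending only on $d,m,n,\delta,p_1,p_2$, and $K_0$, such that the following hold under Assumption \ref{ass} $(\gamma)$ for all $T\in(-\infty,\infty]$ and $f_\alpha\in\bL(\Omega_T)$.

\noindent{\rm(i)} For $\lambda\ge\lambda_0:=\Lambda(R_0^{-2m}+K^{2m})$, the system \eqref{main} in $\Omega_T$ has a unique solution $u\in\mathring\cW(\Omega_T)$, and
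\begin{equation}\label{est}
\sum_{|\alpha|\le m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{\bL(\Omega_T)}
\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{\bL(\Omega_T)}.
\end{equation}

\noindent{\rm(ii)} If $a$ is hierarchical, $\Omega$ is layered, and there are no lower-order terms, then {\rm(i)} holds for every $\lambda>0$.

\noindent{\rm(iii)} If $\lambda=0$, $0<T<\infty$, and $f_\alpha=0$ for $t<0$, then there is a unique solution $u\in\mathring\cW(\Omega_T)$ vanishing for $t<0$. Its norm is at most $N'\sum_\alpha\|f_\alpha\|_{\bL(\Omega_T)}$, where $N'$ depends in addition on $K$, $R_0$, and $T$.
\end{theorem}

In the elliptic case, for $w\in A_p(\bR^d)$ we denote by $\mathring W^m_{p,w}(\Omega)$ the closure of $C_0^\infty(\Omega)$ in the norm $\sum_{|\alpha|\le m}\|D^\alpha u\|_{L_p(w)}$. We drop $w$ when $w=1$.

\begin{theorem}\label{thm2}
Let $p\in(1,\infty)$ and $[w]_{A_p(\bR^d)}\le K_0$, and let $\gamma$ and $\lambda_0$ be as in Theorem \ref{thm1} with $p_1=p_2=p$. Suppose that the coefficients are independent of $t$ and that Assumption \ref{ass} $(\gamma)$ holds. Then for $\lambda\ge\lambda_0+1$ and $f_\alpha\in L_p(\Omega,w)$ the system
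$$
(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha\quad\text{in }\Omega
$$
has a unique solution $u\in\mathring W^m_{p,w}(\Omega)$. It satisfies \eqref{est} with the norms of $L_p(\Omega,w)$ and $N=N(d,m,n,\delta,p,K_0)$.
\end{theorem}

\begin{remark}
Each of Assumptions 2.1, 2.3, and 8.1 of \cite{DK11} implies Assumption \ref{ass}, after $\gamma$, $R_0$, and $\delta$ are multiplied by constants depending on $d$ and $m$. If $B_{4r}(x)$ does not meet $\partial\Omega$, take $G=\emptyset$, or take $G=\bR^d$ and use the interior hypothesis with radius $2r$. Otherwise use the boundary hypothesis with radius $8r$ at a point of $B_{4r}(x)\cap\partial\Omega$, and let $G$ be a half space.

For other examples, let $\varphi_1\le\varphi_2$ be functions of $(x_2,\ldots,x_d)$ with Lipschitz constants at most $\gamma$. Both
$$
\{\varphi_1<x_1<\varphi_2\}\qquad\text{and}\qquad\{x_1<\varphi_1\}\cup\{x_1>\varphi_2\}
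$$
satisfy \eqref{assb} for all $r$, as is seen by freezing $\varphi_1$ and $\varphi_2$ at the center of the ball. The two graphs may touch, and the constants in the theorems do not depend on the distance between them.
\end{remark}

The next result needs some more notation. Let
$$
\cP u=u_t+(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha(a_{\alpha\beta}D^\beta u),
\qquad \cV=L_2(\bR;\mathring W^m_2(\Omega)).
$$
For $\lambda>0$ and $g=(g_\alpha)_{|\alpha|\le m}$ put
$$
J_\lambda u=\big(\lambda^{\frac12-\frac{|\alpha|}{2m}}D^\alpha u\big)_{|\alpha|\le m},\qquad
J_\lambda^*g=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\lambda^{\frac12-\frac{|\alpha|}{2m}}D^\alpha g_\alpha.
$$
For $g\in L_2(\bR^{d+1})$ there is a unique $u\in\cV$ such that
\begin{equation}\label{eqg}
(\cP+\lambda)u=J_\lambda^*g\quad\text{in }\bR\times\Omega,
\end{equation}
and we define $S_\lambda g=J_\lambda u$. We write $\|S_\lambda\|_{q\to s}$ for the best constant in $\|S_\lambda g\|_s\le N\|g\|_q$, $g\in L_2\cap L_q$, and similarly for other operators. By the Riesz--Thorin theorem,
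$$
\cI(\Omega,a)=\Big\{p\in(1,\infty):\sup_{\lambda>0}\|S_\lambda\|_{p\to p}<\infty\Big\}
$$
is an interval containing $2$.

Let $q_0\in(1,2]$ and $R\in(0,\infty]$. We say that $\Omega^c$ is \emph{$(q_0,R)$-thick}, with constant $N_0$, if
\begin{equation}\label{thick}
(|\phi|)_{B_r(x)}\le N_0r(|D\phi|^{q_0})^{1/q_0}_{B_r(x)}
\end{equation}
for all $\phi\in C_0^\infty(\Omega)$, $x\in\Omega^c$, and finite $r\le R$. This holds trivially for $\Omega=\bR^d$, and by Lemma \ref{lemthick} for every layered set.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $\Omega=\Omega'\times\bR$, where the complement of $\Omega'\subset\bR^{d-1}$ is $(q_0,\infty)$-thick for every $q_0\in(1,2]$. Let $a$ be any measurable family which satisfies \eqref{ell} and is independent of $x_d$, and let $a'=\{a_{\alpha\beta}:\alpha_d=\beta_d=0\}$. Then
$$
\operatorname{int}\cI(\Omega',a')\subset\cI(\Omega,a)\subset\cI(\Omega',a').
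$$
\end{theorem}

Finally, the list of measurable variables cannot be prolonged for any one coefficient, even when all the others are constant.

\begin{proposition}\label{propsharp}
Let $n=1$, $\Omega=\bR^d$, $\varepsilon>0$, and $|\alpha|=|\beta|=m$.

\noindent{\rm(i)} Let $d\ge2$ and $k=\max\{k(\alpha,\beta),2\}$. There is a real function $b(x_1,\ldots,x_k)$ with $|b|\le\varepsilon$ such that, for $\cL=\Delta^m+D^\alpha(bD^\beta\,\cdot\,)$, the conclusion of Theorem \ref{thm1} {\rm(i)} with $\bL=L_p$ and $T=\infty$ fails for all large $p$, whatever $\lambda>0$ and $N$ are.

\noindent{\rm(ii)} If $\alpha=\beta=me_1$, the same is true with a function $b(t,x_1)$.
\end{proposition}

\section{Some auxiliary estimates}\label{sec3}

Unless stated otherwise, constants $N$ depend only on $d,m,n,\delta$, the exponents involved, and the constants in the hypotheses of the statement at hand, including thickness constants. They never depend on $\lambda$. We write $\rho=\lambda^{-1/(2m)}$, and omit the index of $J_\lambda$ and $S_\lambda$ when it is clear. The change of variables $(t,x)=(r^{2m}\tilde t,r\tilde x)$ turns $S_\lambda$ into the operator $S_{r^{2m}\lambda}$ of the dilated problem. It preserves hierarchical families and layered sets, and it replaces $R_0$ by $R_0/r$.

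\subsection{$L_2$-estimates and cutoff functions}
We recall the classical energy theory, which is valid in every open set; see, for instance, \cite[Theorem 7.1]{DK11}. If a distribution $F$ satisfies $|\langle F,\phi\rangle|\le A\|J\phi\|_2$ for all $\phi\in C_0^\infty(\bR\times\Omega)$, then $(\cP+\lambda)u=F$ has a unique solution $u\in\cV$, and
\begin{equation}\label{energy}
\|Ju\|_2\le N(d,m,n,\delta)A.
\end{equation}
If $F=0$ for $t<T$, then $u=0$ for $t<T$. Up to the reflection $t\to-t$, the adjoint $S^*$ is the solution operator for the coefficients $a^*_{\beta\alpha}(-t,x)$. All our hypotheses on the coefficients are invariant under this operation.

By a \emph{lower-order operator} we mean
$$
\cB u=\sum_{|\alpha|,|\beta|\le m,\ |\alpha|+|\beta|<2m}D^\alpha(b_{\alpha\beta}D^\beta u)
$$
with bounded coefficients. Let $\Pi$ be the projection which keeps the components $g_\alpha$ with $|\alpha|<m$ and replaces the others by zero. For $\lambda\ge1$ we have
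\begin{equation}\label{lower}
\cB=\rho J^*BJ,\qquad B=\Pi B+(1-\Pi)B\Pi,
\end{equation}
where $B$ is multiplication by the matrix with blocks $(-1)^{|\alpha|}\rho^{2m-1-|\alpha|-|\beta|}b_{\alpha\beta}$. This matrix is bounded uniformly in $\lambda\ge1$. We call a bounded matrix function with the second property in \eqref{lower} a \emph{lower-order matrix}.

For a cylinder $Q$, let $\cV(Q)$ be the set of functions $u$ with $J_1u\in L_2(Q)$ and $\zeta u\in\cV$ for all $\zeta\in C_0^\infty(Q)$. An equation for $u\in\cV(Q)$ is always meant to hold in $Q\cap(\bR\times\Omega)$. By the Leibniz rule,
\begin{equation}\label{comm}
\cP(\zeta u)=\zeta\cP u+\cB_\zeta u,
\end{equation}
where $\cB_\zeta$ is a lower-order operator. Its coefficients are linear combinations of $\zeta_t$ and of products of the $a_{\alpha\beta}$ with spatial derivatives of $\zeta$ of positive order. Similarly, $\zeta\cB$ is a lower-order operator with coefficients supported in $\supp\zeta$. From \eqref{energy}--\eqref{comm} we see that if $\lambda,R\ge1$, $u\in\cV(Q_{2R})$, and $(\cP+\lambda)u=0$, then
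\begin{equation}\label{cacc}
\|Ju\|_{L_2(Q_R)}\le N\rho R^{-1}\|Ju\|_{L_2(Q_{2R})}.
\end{equation}

\begin{lemma}\label{lemcons}
Let $p>2$ and $g\in L_2\cap L_p$. If $u\in L_p(\bR;\mathring W^m_p(\Omega))$ solves \eqref{eqg}, then $J_\lambda u=S_\lambda g$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$. The difference $z$ of $u$ and the solution in $\cV$ belongs to $\cV(Q_R)$ for every $R$ and solves the homogeneous system. The norm $\|Jz\|_{L_2(Q_R)}$ grows at most polynomially in $R$. Applying \eqref{cacc} sufficiently many times and letting $R\to\infty$, we get $z=0$.
\end{proof}

\subsection{Poincar\'e inequalities}
Let $\Omega^c$ be $(q_0,R)$-thick, $q\ge q_0$, $\phi\in\mathring W^m_2(\Omega)$, and $0\le i\le j\le m$. By density, \eqref{thick} applies to the derivatives of $\phi$ of order less than $m$. Together with the usual Poincar\'e inequality, it gives
\begin{equation}\label{P1}
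\|D^i\phi\|_{L_q(B_r(x))}\le Nr^{j-i}\|D^j\phi\|_{L_q(B_r(x))},\qquad x\in\Omega^c,\quad r\le R.
\end{equation}
Put $\Gamma_h=\{x\in\bR^d:\dist(x,\Omega^c)<h\}$. The balls of radius $2h$ centered at a maximal $h$-separated subset of $\Omega^c$ cover $\Gamma_h$ with bounded overlap. Hence
\begin{equation}\label{P2}
\|D^i\phi\|_{L_q(\Gamma_h)}\le Nh^{j-i}\|D^j\phi\|_{L_q(\bR^d)},\qquad 2h\le R.
\end{equation}

Although $\Omega^c$ may have measure zero, its thickness follows from \eqref{assb}. The proof is the standard telescoping argument along a Cantor set.

\begin{lemma}\label{lemthick}
For $q_0\in(1,2]$ there is $\gamma_0(d,q_0)>0$ such that Assumption \ref{ass} $(\gamma_0)$ implies that $\Omega^c$ is $(q_0,R_0)$-thick with a constant $N_0(d,q_0)$. In particular, the complement of a layered set is $(q_0,\infty)$-thick with this constant.
\end{lemma}

\begin{proof}
Let $\gamma_0=\kappa\in(0,1/16)$, $x\in\Omega^c$, and $r\le R_0$. By \eqref{assb}, $G^c$ contains a hyperplane at distance at most $\kappa r$ from $x$. Its intersection with $B_{r/2}(x)$ contains $M$ points at mutual distances at least $4\kappa r$, where $M=M(d,\kappa)\ge c(d)\kappa^{1-d}$. Each of them is within $\kappa r$ of $\Omega^c$. Thus $B_r(x)$ contains $M$ disjoint balls of radius $\kappa r$ centered in $\Omega^c$. Repeating the construction in each ball, we obtain in the $j$th generation $M^j$ disjoint balls of radius $\kappa^jr$.

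Let $\phi\in C_0^\infty(\Omega)$, and let $F_j$ be the union of the balls of the $j$th generation. Then $(|\phi|)_{F_j}=0$ for large $j$. Comparing each ball with its parent by Poincar\'e's inequality, and then using H\"older's inequality, we find
\begin{align*}
\big|(|\phi|)_{F_{j+1}}-(|\phi|)_{F_j}\big|
&\le N(d,\kappa)\kappa^jr(|D\phi|)_{F_j}\\
&\le N(d,\kappa)\,r\big(\kappa^{q_0-d}/M\big)^{j/q_0}(|D\phi|^{q_0})_{B_r(x)}^{1/q_0}.
\end{align*}
Choose $\kappa$ so that $\kappa^{q_0-d}/M\le\kappa^{q_0-1}/c(d)\le1/2$, and sum over $j$.
\end{proof}

The interior case of the next lemma is \cite[Lemma 3.3]{DK11}. We include the argument because our solutions are not smooth.

\begin{lemma}\label{lempoin}
Let $q\in(1,2]$, let $\Omega^c$ be $(q,8)$-thick, and let $z\in\cV(Q_{12})$ satisfy $\cP z=0$. There is a polynomial $\pi(x)$ of degree less than $m$, equal to zero if $B_4\not\subset\Omega$, such that
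$$
\|J_1(z-\pi)\|_{L_q(Q_4)}\le N\|D^mz\|_{L_q(Q_{12})}.
$$
\end{lemma}

\begin{proof}
If there is a point $x\in B_4\setminus\Omega$, apply \eqref{P1} in $B_8(x)$ and integrate in $t$. Otherwise fix $\phi\in C_0^\infty(B_4)$ with unit integral. Let $\pi(t,\cdot)$ be the polynomial of degree less than $m$ with $\int\phi D^\alpha(z-\pi)\,dx=0$ for $|\alpha|<m$. By Poincar\'e's inequality for each $t$, the estimate holds with $\pi(t,x)$. The coefficients of $\pi(t,\cdot)$ are linear combinations of the functions $\int\phi D^\alpha z\,dx$. By the equation, their derivatives in $t$ are bounded by $N\|D^mz(t,\cdot)\|_{L_1(B_4)}$. We may therefore replace $\pi(t,x)$ by its average in $t$.
\end{proof}

\subsection{A level set argument}
Let $\lambda>0$ and $1<q\le2<\nu<\infty$. We say that \emph{property $\mathrm A_\lambda(q,\nu,N_1,\varepsilon)$} holds if the following is true for all $X\in\bR^{d+1}$ and $r>0$, with $\mu=\max\{\lambda,r^{-2m}\}$. Whenever $u\in\cV(Q_{4r}(X))$ and $(\cP+\mu)u=0$, there are $V,W\ge0$ such that $|J_\mu u|\le V+W$ in $Q_r(X)$ and
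$$
(V^\nu)^{1/\nu}_{Q_r(X)}\le N_1(|J_\mu u|^q)^{1/q}_{Q_{4r}(X)},\qquad
(W^q)^{1/q}_{Q_r(X)}\le\varepsilon(|J_\mu u|^q)^{1/q}_{Q_{4r}(X)}.
$$
When verifying this property, we can translate and dilate so that $X=0$, $r=1$, and $\mu\ge1$.

\begin{proposition}\label{propcrit}
Let $p>q$, $\theta\in(0,1]$, and $\theta\nu>p$. Let $w$ be a bounded weight on $\bR^{d+1}$ such that
\begin{equation}\label{weight}
[w]_{A_{p/q}}\le K_1,\qquad w(F)\le K_1(|F|/|Q|)^\theta w(Q)
\end{equation}
for all cylinders $Q$ and measurable $F\subset Q$. Suppose that $\Omega^c$ is $(q,8\rho)$-thick and $\|S_\lambda\|_{q\to q}\le N_1$. There are $\varepsilon>0$ and $N$, independent of $\lambda$ and $\sup w$, such that property $\mathrm A_\lambda(q,\nu,N_1,\varepsilon)$ implies
$$
\|S_\lambda g\|_{L_p(w)}\le N\|g\|_{L_p(w)}\quad\text{for all }g\in L_2.
$$
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume that $g$ is bounded and has compact support. Let $u\in\cV$ solve \eqref{eqg}, and put $U=|J_\lambda u|\in L_q$.

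\emph{Step 1.} We claim that on every $Q=Q_r(X)$ we have $U\le V+W$, where, with $Q^*=Q_{12r}(X)$,
\begin{equation}\label{VW}
\begin{aligned}
(V^\nu)_Q^{1/\nu}&\le N(U^q)^{1/q}_{Q^*}+N(|g|^q)^{1/q}_{Q^*},\\
(W^q)_Q^{1/q}&\le N\varepsilon(U^q)^{1/q}_{Q^*}+N(|g|^q)^{1/q}_{Q^*}.
\end{aligned}
\end{equation}
We may assume that $Q=Q_1$. Write $u=u_1+u_2$, where $J_\lambda u_1=S_\lambda(1_{Q_{12}}g)$. Then $\|J_\lambda u_1\|_q\le N_1\|g\|_{L_q(Q_{12})}$, and we include $|J_\lambda u_1|$ in $W$. The function $u_2$ solves the homogeneous system in $Q_{12}$. If $\lambda\ge1$, property $\mathrm A_\lambda$ applied to $u_2$ gives \eqref{VW}.

If $\lambda<1$, take $\pi$ from Lemma \ref{lempoin} with $z=e^{\lambda t}u_2$. The function $\tilde u=e^{-t}(z-\pi)$ belongs to $\cV(Q_4)$, and
$$
(\cP+1)\tilde u=0,\qquad\|J_1\tilde u\|_{L_q(Q_4)}\le N\|J_\lambda u_2\|_{L_q(Q_{12})}.
$$
Since $u_2=e^{(1-\lambda)t}\tilde u+e^{-\lambda t}\pi$, we have $|J_\lambda u_2|\le N|J_1\tilde u|+N|J_\lambda\pi|$ in $Q_1$. The components of $J_\lambda\pi$ are polynomials, so the same identity gives
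$$
\|J_\lambda\pi\|_{L_\infty(Q_1)}\le N\|J_\lambda\pi\|_{L_q(Q_1)}\le N\|J_\lambda u_2\|_{L_q(Q_{12})}.
$$
We include $N|J_\lambda\pi|$ in $V$ and apply property $\mathrm A_\lambda$ to $\tilde u$. The claim follows.

\emph{Step 2.} Let $\cM$ be the uncentered maximal operator over cylinders, and let $\cM_qf=(\cM|f|^q)^{1/q}$. For $s>0$, the set $O_s=\{\cM_qU>s\}$ is open, and $|O_s|\le Ns^{-q}\|U\|_q^q$. By Vitali's lemma there are disjoint cylinders $Q_{r_i}(X_i)\subset O_s$, with $r_i$ the parabolic distance from $X_i$ to the complement of $O_s$, such that the cylinders $Q^i=Q_{5r_i}(X_i)$ cover $O_s$. Each $Q^i$ contains a point where $\cM_qU\le s$.

Let $A>11^{d+2m}$, and suppose that $F_i=Q^i\cap O_{As}\cap\{\cM_qg\le\varepsilon s\}$ is not empty. Over a cylinder of radius larger than $r_i$ which meets $Q^i$, the average of $U^q$ is at most $11^{d+2m}s^q$. Thus $\cM_q(1_QU)>As$ on $F_i$, where $Q=Q_{7r_i}(X_i)$. For this $Q$, the right-hand sides in \eqref{VW} are at most $Ns$ and $N\varepsilon s$, respectively. The weak type inequalities for $\cM$ give $|F_i|\le N(A^{-\nu}+\varepsilon^q)|Q^i|$. By \eqref{weight} and the doubling property of $w$,
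$$
w(O_{As})\le N_2(A^{-\nu}+\varepsilon^q)^\theta w(O_s)+w(\{\cM_qg>\varepsilon s\}).
$$
Choose $A$ and then $\varepsilon$ so that $N_2(A^{-\nu}+\varepsilon^q)^\theta\le A^{-p}/2$. Multiply by $s^{p-1}$ and integrate over $(0,s_0)$. The integral $\int_0^{s_0}s^{p-1}w(O_s)\,ds$ is finite, since $w$ is bounded and $p>q$, so it can be absorbed. Letting $s_0\to\infty$, we obtain
$$
\|U\|_{L_p(w)}\le N\|\cM_qg\|_{L_p(w)}\le N\|g\|_{L_p(w)},
$$
where the last step uses $w\in A_{p/q}$.
\end{proof}

\section{Gain of integrability}\label{sec4}

Throughout the rest of the paper,
$$
\sigma=\frac1{2(d+2m)}.
$$
We begin with an embedding. Extension by zero is delicate in parabolic Sobolev spaces (see \cite{CKW}), so we use the time derivative only away from the boundary.

\begin{lemma}\label{lememb}
Let $\Omega^c$ be $(q_0,1)$-thick, $q_0\le q\le s<\infty$, and $1/q-1/s\le\sigma$. If $u\in\cV$ and $u_t=J_1^*f$ in $\bR\times\Omega$, then
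$$
\|\Pi J_1u\|_s\le NA,\qquad A:=\|J_1u\|_q+\|f\|_q.
$$
\end{lemma}

\begin{proof}
Let $z=D^\alpha u$ with $|\alpha|<m$. We first show that
\begin{equation}\label{nik}
\|z(\cdot+Y)-z\|_q\le N|Y|A,\qquad Y\in\bR^{d+1}.
\end{equation}
This is clear for spatial translations and for $|Y|>1/4$. Let $Y=(\pm h^{2m},0)$ with $h\le1/4$. By \eqref{P2}, $\|z\|_{L_q(\bR\times\Gamma_{2h})}\le NhA$. Let $z^h$ be the mollification of $z$ in $x$ at scale $h$. Then $\|z-z^h\|_q\le NhA$. Outside $\bR\times\Gamma_{2h}$ the equation can be mollified, and it shows that the $L_q$-norm of $\partial_tz^h$ there is at most $Nh^{1-2m}A$. These three bounds give \eqref{nik}.

Put $z_j(X)=(z)_{Q_{2^{-j}}(X)}$ for $j\ge0$. By \eqref{nik} and H\"older's inequality,
$$
\|z_{j+1}-z_j\|_q\le N2^{-j}A,\qquad\|z_{j+1}-z_j\|_\infty\le N2^{j(d+2m)/q}2^{-j}A.
$$
Hence $\|z_{j+1}-z_j\|_s\le N2^{-j/2}A$. Since $\|z_0\|_s\le NA$ and $z_j\to z$ in $L_q$, the lemma follows.
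\end{proof}

\begin{corollary}\label{corgain}
Let $\lambda\ge1$, let $\Omega^c$ be $(q_0,\rho)$-thick, and let $q,s$ be as in Lemma \ref{lememb}. Suppose that $\|S\|_{q\to q}\le M$. Then
\begin{equation}\label{gain1}
\|\Pi S\|_{q\to s}\le N\rho^{-1}.
\end{equation}
If moreover $s'\ge q_0$ and $\|S\|_{s\to s}\le M$, then for every lower-order matrix $B$,
\begin{equation}\label{gain2}
\|\rho SBS\|_{q\to s}\le N\|B\|_\infty.
\end{equation}
\end{corollary}

\begin{proof}
For $\lambda=1$, \eqref{gain1} follows from Lemma \ref{lememb} and \eqref{eqg}. A dilation gives the general case, with the factor $\rho^{-(d+2m)(1/q-1/s)}\le\rho^{-1}$. Applying \eqref{gain1} to $S^*$ with the exponents $s'\le q'$, we get $\|S\Pi\|_{q\to s}\le N\rho^{-1}$. It remains to write
$$
SBS=(S\Pi)BS+S(1-\Pi)B(\Pi S).
$$
\end{proof}

\begin{lemma}\label{lemboot}
Let $\lambda\ge1$, $q_0\le q\le2<\nu\le q_0'$, and let $\Omega^c$ be $(q_0,\rho)$-thick. Suppose that $\|S\|_{q\to q}+\|S\|_{\nu\to\nu}\le M$. Let $u_0,u_1,\ldots\in\cV(Q_2)$ satisfy
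$$
(\cP+\lambda)u_k=\sum_{l=0}^{2m}\cB_lu_{k+l},\qquad k\ge0,
$$
where the $\cB_l$ are lower-order operators with coefficients bounded by $M$. Then, for some $k_0=k_0(d,m)$,
$$
\|Ju_0\|_{L_\nu(Q_1)}\le N\sum_{k\le k_0}\|Ju_k\|_{L_q(Q_2)}.
$$
\end{lemma}

\begin{proof}
By interpolation, $S$ is bounded on $L_s$ for $q\le s\le\nu$. Let $1\le r<R\le2$, and let $q\le s_1\le s_2\le\nu$ with $1/s_1-1/s_2\le\sigma$. Take $\zeta,\eta\in C_0^\infty(Q_R)$ such that $\zeta=1$ on $Q_r$ and $\eta=1$ near $\supp\zeta$. By \eqref{lower}, \eqref{comm}, and uniqueness in $\cV$,
$$
J(\eta u_k)=Sg^k,\qquad|g^k|\le N1_{Q_R}\sum_{l=0}^{2m}|Ju_{k+l}|.
$$
In the same way, there are lower-order matrices $B_l$ with $|B_l|\le N$ such that
$$
J(\zeta u_k)=\sum_{l=0}^{2m}\rho SB_lJ(\eta u_{k+l})=\sum_{l=0}^{2m}\rho SB_lSg^{k+l}.
$$
Now \eqref{gain2} yields
$$
\|Ju_k\|_{L_{s_2}(Q_r)}\le N\sum_{l=0}^{4m}\|Ju_{k+l}\|_{L_{s_1}(Q_R)},
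$$
with $N$ depending also on $r$ and $R$. In $2(d+2m)$ such steps we pass from $L_q(Q_2)$ to $L_\nu(Q_1)$.
\end{proof}

\section{Hierarchical coefficients on layered sets}\label{sec5}

\subsection{Proof of Theorem \ref{thm3}}
Objects associated with $(\Omega',a')$ are marked by a prime, and $\alpha=(\alpha',\alpha_d)$. The first inclusion in the theorem follows from the next proposition and duality.

\begin{proposition}\label{propred}
In the setting of Theorem \ref{thm3}, let $2<p<\nu<\infty$ and $\sup_\lambda\|S'_\lambda\|_{\nu\to\nu}\le M$. Then $\sup_\lambda\|S_\lambda\|_{p\to p}\le N$, where $N$ depends only on $d,m,n,\delta,p,\nu,M$, and the thickness constant of the complement of $\Omega'$ for $q_0=\nu/(\nu-1)$.
\end{proposition}

\begin{proof}
The set $\Omega^c$ is $(2,\infty)$-thick. Indeed, integrating \eqref{thick} for $\Omega'$ in $x_d$ controls the average of $|\phi|$ over $B'_{r/2}(x')\times(x_d-r/2,x_d+r/2)$, and Poincar\'e's inequality then controls its average over $B_r(x)$. We apply Proposition \ref{propcrit} with $q=2$, $w=1$, and $\theta=1$, taking $W=0$ in property $\mathrm A_\lambda$. It suffices to prove that
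\begin{equation}\label{RH}
\|J_\mu u\|_{L_\nu(Q_1)}\le N\|J_\mu u\|_{L_2(Q_4)}
\end{equation}
whenever $\mu\ge1$, $u\in\cV(Q_4)$, and $(\cP+\mu)u=0$. We write $J=J_\mu$ and assume that $\|Ju\|_{L_2(Q_4)}=1$.

\emph{Step 1: derivatives in $x_d$.} Let $\zeta\in C_0^\infty(Q_4)$, and let $\partial^h$ be the difference quotient in $x_d$ with a small step $h$. It preserves $\cV$ and commutes with $\cP$. Therefore
$$
(\cP+\mu)\partial^h(\zeta u)=\partial^h\cB_\zeta u.
$$
The right-hand side is a sum of terms $\partial^hD^\alpha(bD^\beta u)$, where $|\alpha|+|\beta|<2m$ and $b$ is supported in $\supp\zeta$ and Lipschitz in $x_d$. We test such a term with $\phi$. If $|\alpha|<m$, we move $\partial^h$ onto $D^\alpha\phi$. If $|\alpha|=m$, then $|\beta|<m$ and $\|\partial^h(bD^\beta u)\|_2\le N$. In both cases the result is bounded by $N\|J\phi\|_2$. By \eqref{energy} and weak compactness, $D_d(\zeta u)\in\cV$ and $\|JD_d(\zeta u)\|_2\le N$. The function $D_du$ solves the same system as $u$, so by induction
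\begin{equation}\label{tang}
D_d^k(\zeta u)\in\cV,\qquad\|JD_d^k(\zeta u)\|_2\le N(k,\zeta),\qquad k\ge0.
\end{equation}

\emph{Step 2: the system on a slice.} Take $\zeta=1$ on $Q_3$. Since $\cV\subset L_2(\bR_{x_d};\cV')$, \eqref{tang} and the Sobolev embedding in $x_d$ show that $\zeta u$ is a smooth function of $x_d$ with values in $\cV'$. Fix $x_d\in(-1,1)$, and set $u_k=D_d^ku(\cdot,\cdot,x_d)$. Then $u_k\in\cV'(Q_2')$ and $\|J'u_k\|_{L_2(Q'_2)}\le N(k)$. Because $a$ is independent of $x_d$,
$$
(\cP'+\mu)u_k=(-1)^{m+1}\sum_{\substack{|\alpha|=|\beta|=m\\ \alpha_d+\beta_d\ge1}}D^{\alpha'}\big(a_{\alpha\beta}D^{\beta'}u_{k+\alpha_d+\beta_d}\big).
$$
In every term on the right, $|\alpha'|+|\beta'|<2m$. Lemma \ref{lemboot}, applied in $\Omega'$ to the sequence $u_k,u_{k+1},\ldots$, gives $\|J'u_k\|_{L_\nu(Q_1')}\le N$ for $k\le m$, uniformly in $x_d$. Since $\mu\ge1$, we have $|Ju|\le\sum_{k\le m}|J'u_k|$. Integration in $x_d$ proves \eqref{RH}.
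\end{proof}

To prove the second inclusion, let $p\in\cI(\Omega,a)$ and fix $\lambda>0$. Let $v\in\cV'$ solve $(\cP'+\lambda)v=J'^*g$, where $g\in L_2\cap L_p$ is a function of $(t,x')$. We complete $g$ and $J'v$ by zero components for $\alpha_d>0$. Take a nonzero $\phi\in C_0^\infty(\bR)$, and put $\phi_R=\phi(x_d/R)$. Every term of $(\cP+\lambda)(v\phi_R)-J^*(g\phi_R)$ and of $J(v\phi_R)-(J'v)\phi_R$ contains a derivative of $\phi_R$. By \eqref{energy},
$$
\|S(g\phi_R)-(S'g)\phi_R\|_2=O(R^{-1/2})\quad\text{as }R\to\infty.
$$
After the substitution $x_d=Rz$, the functions $S(g\phi_R)$ therefore converge in $L_2$ to $(S'g)\phi(z)$. Fatou's lemma gives $\|S'\|_{p\to p}\le\|S\|_{p\to p}$. Theorem \ref{thm3} is proved.\qed

\subsection{The one-dimensional problem and the induction}
The only $L_p$-result for differential equations that we borrow is the following special case of \cite[Theorems 2.2 and 2.4]{DK11}, for $a=a(x)$, and of the whole space and half space theorems of \cite[Section 2]{DKbmo}, for $a=a(t)$.

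\begin{theorem}[Dong and Kim]\label{thmDK}
Let $d=1$, let $\Omega$ be $\bR$ or a half line, and let $a$ satisfy \eqref{ell} and depend only on $t$ or only on $x$. For $p\in(1,\infty)$, $\lambda>0$, and $g\in L_p$, the system \eqref{eqg} has a solution $u\in L_p(\bR;\mathring W^m_p(\Omega))$ with $\|J_\lambda u\|_p\le N(m,n,\delta,p)\|g\|_p$.
\end{theorem}

Note that these classes of coefficients are invariant under dilations, so that the statement for large $\lambda$ implies the statement for all $\lambda>0$.

\begin{theorem}\label{thmmodel}
If $a$ is hierarchical and $\Omega$ is layered, then $\|S_\lambda\|_{p\to p}\le N(d,m,n,\delta,p)$ for all $p\in(1,\infty)$ and $\lambda>0$.
\end{theorem}

\begin{proof}
By duality we may assume that $p>2$. If $d\ge2$, then $a$ is independent of $x_d$, $a'$ is hierarchical, and $\Omega=\Omega'\times\bR$ with $\Omega'$ layered. By Proposition \ref{propred} and Lemma \ref{lemthick}, it remains to treat $d=1$ and an arbitrary open set $\Omega\subset\bR$. As before, it suffices to prove \eqref{RH} for a given $\nu>p$.

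Suppose first that $\Omega$ is a line or a half line. Then $\sup_\lambda\|S_\lambda\|_{\nu\to\nu}\le N$, by Theorem \ref{thmDK} and Lemma \ref{lemcons}. Let $r\le1\le\mu$, $v\in\cV(Q_{2r}(Y))$, and $(\cP+\mu)v=0$. We write the equation as $(\cP+\tilde\mu)v=r^{-2m}v$ with $\tilde\mu=\mu+r^{-2m}$, dilate to $r=1$, and apply Lemma \ref{lemboot} to the sequence $v,0,0,\ldots$. Since $|J_\mu v|\le|J_{\tilde\mu}v|\le2r^{-m}|J_\mu v|$, we get
\begin{equation}\label{half}
\|J_\mu v\|_{L_\nu(Q_r(Y))}\le Nr^{-3m}\|J_\mu v\|_{L_2(Q_{2r}(Y))}.
\end{equation}

Now let $\Omega$ be arbitrary, and let $u$ be as in \eqref{RH}. Let $I$ be a component of $\Omega$ which meets $(-1,1)$. Put $u_I=1_Iu$, $\ell=\min\{|I|,1\}$, and $r=\ell/8$. Cover $Q_1\cap(\bR\times I)$ by cylinders $Q_r(Y)$ centered in this set, such that the cylinders $Q_{2r}(Y)$ have bounded overlap. In each of the latter, $I$ coincides with a line or a half line. Thus \eqref{half} gives
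$$
\|Ju_I\|_{L_\nu(Q_1)}\le N\ell^{-3m}\|Ju_I\|_{L_2(Q_2)}.
$$
If $\ell<1$, then $I\subset(-2,2)$. For $\zeta(t)\in C_0^\infty((-4^{2m},4^{2m}))$ we then have $\zeta u_I\in\cV$ and $(\cP+\mu)(\zeta u_I)=\zeta_tu_I$. By Poincar\'e's inequality on $I$, used for both $u_I$ and the test function, \eqref{energy} gives
$$
\|J(\zeta u_I)\|_2\le N\ell^{2m}\|\zeta_tD^mu_I\|_2.
$$
Using this twice, we obtain $\|Ju_I\|_{L_2(Q_2)}\le N\ell^{4m}\|Ju_I\|_{L_2(Q_4)}$. So in all cases $\|Ju_I\|_{L_\nu(Q_1)}\le N\|Ju_I\|_{L_2(Q_4)}$. Since $\nu>2$, summation over $I$ proves \eqref{RH}.
\end{proof}

\section{Perturbation of the coefficients and of the domain}\label{sec6}

\begin{lemma}\label{lemcomp}
Let $h\in(0,1/16)$, $R=1/h$, and $1\le\mu\le\mu_0$. There is $\gamma=\gamma(d,m,h)>0$ with the following property. Suppose that $\Omega^c$ is $(2,1)$-thick, and that \eqref{assa} and \eqref{assb} hold on $Q_{2R}$ with a hierarchical family $\bar a$ and $G=E\times\bR^{d-1}$. Let $E_1$ be the union of the components of $E$ of length greater than $h$, and let $G_1=E_1\times\bR^{d-1}$. Denote by $S$ and $\bar S$ the operators $S_\mu$ for $(\Omega,a)$ and $(G_1,\bar a)$. Then for every lower-order matrix $B$ with $|B|\le1_{Q_2}$,
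\begin{equation}\label{comp}
\|(S-\bar S)BS\|_{2\to2}+\|(S-\bar S)B\bar S\|_{2\to2}\le Nh^{1/2},
\end{equation}
where $N$ depends only on $d,m,n,\delta,\mu_0$, and the thickness constant.
\end{lemma}

\begin{proof}
We write $J=J_\mu$, $\tau=2\gamma R$, and define $s$ by $1/2-1/s=\sigma$. At most $2R/h+2$ components of $E_1$ meet $(-R,R)$. Hence the set
$$
\Sigma=\{(t,x)\in Q_R:0<\dist(x,G_1^c)\le4\tau\}
$$
has measure at most $N(d)\gamma R^{d+2m+2}$. Choose $\gamma$ so that
\begin{equation}\label{gam}
6\tau\le h,\qquad|\Sigma|^\sigma\le h,\qquad(\gamma|Q_{2R}|)^\sigma\le h.
\end{equation}

Take a smooth function $\chi(x_1)$ with values in $[0,1]$ such that $\chi=0$ where $\dist(x,G_1^c)\le2\tau$, $\chi=1$ where $\dist(x,G_1^c)\ge4\tau$, and $|D^k\chi|\le N\tau^{-k}$. Take $\eta\in C_0^\infty(Q_R)$ with values in $[0,1]$ such that $\eta=1$ on $Q_{R/2}$ and $|\eta_t|+|D^k\eta|\le Nh$ for $1\le k\le m$. Put
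$$
\psi=\chi\eta,\qquad Z=\bR\times\{x\in B_2:\chi(x)\ne1\}.
$$
Since $G_1\subset G$ and $\partial G_1\subset G^c$, \eqref{assb} has three consequences.
\begin{itemize}
\item The support of $\psi$ is a compact subset of $\bR\times(\Omega\cap G_1)$.
\item On $\Sigma$, the distances from $x$ to $\Omega^c$ and to $G_1^c$ are less than $6\tau$.
\item On $Z$ we have $\dist(x,G^c)\le h$, so the distances from $x$ to $\Omega^c$ and to $G_1^c$ are less than $2h$.
\end{itemize}

\emph{Step 1.} We show that if $g\in L_s$ vanishes outside $Q_2$, then
\begin{equation}\label{step1}
\|(S-\bar S)g\|_2\le Nh\|g\|_s+N\|(1-\Pi)g\|_{L_2(Z)}.
\end{equation}
Let $\|g\|_s=1$, and let $u$ and $v$ be the solutions with $Ju=Sg$ and $Jv=\bar Sg$. By Theorem \ref{thmmodel}, $\|Jv\|_2+\|Jv\|_s\le N$. For a function $f$ put $e(f)=J(\psi f)-\psi Jf$. Then
$$
|e(f)|\le Nh|Jf|+N1_\Sigma H(f),\qquad H(f):=\sum_{|\alpha|<m}\tau^{|\alpha|-m}|D^\alpha f|.
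$$
Let $\phi\in C_0^\infty(\bR\times\Omega)$ with $\|J\phi\|_2\le1$. By \eqref{P2}, used in $G_1$ for $v$ and in $\Omega$ for $\phi$,
$$
\|H(v)\|_{L_s(\Sigma)}\le N,\qquad\|H(\phi)\|_{L_2(\Sigma)}\le N,\qquad\|\Pi J\phi\|_{L_2(Z)}\le Nh.
$$
By \eqref{gam}, $\|f\|_{L_2(\Sigma)}\le h\|f\|_{L_s(\Sigma)}$ for every $f$. In particular, $\|e(v)\|_2\le Nh$.

Let $\rA$ be the bounded matrix with $(\rA Jf,J\phi)=\sum(a_{\alpha\beta}D^\beta f,D^\alpha\phi)+\mu(f,\phi)$, the sum being over $|\alpha|=|\beta|=m$. Define $\bar\rA$ in the same way from $\bar a$. Testing the equation for $v$ with $\psi\phi$, we obtain
\begin{align*}
\langle(\cP+\mu)(\psi v)-J^*g,\phi\rangle
={}&\int\psi_t(v,\phi)+\int\psi\big((\rA-\bar\rA)Jv,J\phi\big)+\int(\rA e(v),J\phi)\\
&+\int\big(g-\bar\rA Jv,e(\phi)\big)-\int(1-\psi)(g,J\phi).
\end{align*}
The first and third integrals are bounded by $Nh$. The second is bounded by $N\|\psi(a-\bar a)\|_{1/\sigma}\|Jv\|_s\le Nh$, by \eqref{assa} and \eqref{gam}. The fourth is bounded by $Nh+N\|g-\bar\rA Jv\|_{L_2(\Sigma)}\le Nh$. In the fifth, the integrand vanishes outside $Z$, and splitting $g=\Pi g+(1-\Pi)g$ gives the bound $Nh+\|(1-\Pi)g\|_{L_2(Z)}$. Since $\psi v-u\in\cV$, \eqref{energy} shows that $\|J(\psi v-u)\|_2$ is bounded by the right-hand side of \eqref{step1}.

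Next, $Jv$ vanishes outside $\bR\times G_1$, so that
$$
\|J(v-\psi v)\|_2\le\|e(v)\|_2+\|Jv\|_{L_2(\Sigma)}+\|Jv\|_{L_2(\bR^{d+1}\setminus Q_{R/2})}.
$$
The first two terms are at most $Nh$. For the third, let $\eta_1(t,x)=\eta(2^{2m}t,2x)$. The function $1-\eta_1$ vanishes near the support of $g$. By \eqref{comm}, $(1-\eta_1)v$ solves the model system with a right-hand side $\cB v$, where $\cB$ is a lower-order operator with coefficients bounded by $Nh$. By \eqref{energy}, the third term is at most $Nh$ as well. This proves \eqref{step1}.

\emph{Step 2.} Let $\tilde S$ be $S$ or $\bar S$. We use the splitting of $B$ in \eqref{lower}. For $f\in L_2$, the function $g=(1-\Pi)B\Pi\tilde Sf$ satisfies $\|g\|_s\le N\|f\|_2$ by \eqref{gain1} with $q=2$, and $\|g\|_{L_2(Z)}\le Nh\|f\|_2$ by \eqref{P2}. Hence \eqref{step1} gives
$$
\|(S-\bar S)(1-\Pi)B\Pi\tilde S\|_{2\to2}\le Nh.
$$
The remaining part is $\Theta B\tilde S$, where $\Theta=(S-\bar S)1_{Q_2}\Pi$. By \eqref{step1}, $\|\Theta\|_{s\to2}\le Nh$, that is, $\|\Theta^*\|_{2\to s'}\le Nh$. By \eqref{gain1} for the two adjoint problems, $\|\Theta^*\|_{2\to s}\le N$. Therefore
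$$
\|\Theta^*f\|_2^2\le\|\Theta^*f\|_s\|\Theta^*f\|_{s'}\le Nh\|f\|_2^2,
$$
and \eqref{comp} follows.
\end{proof}

\begin{theorem}\label{thmLp}
For $p\in(1,\infty)$ there are $\gamma$, $\Lambda$, and $N$, depending only on $d,m,n,\delta$, and $p$, such that Assumption \ref{ass} $(\gamma)$ implies $\|S_\lambda\|_{p\to p}\le N$ for all $\lambda\ge\Lambda R_0^{-2m}$.
\end{theorem}

\begin{proof}
By duality we may assume that $p>2$. Let $\nu=2p$, $\gamma\le\gamma_0(d,2)$, and $\Lambda\ge8^{2m}$. By Lemma \ref{lemthick} and Proposition \ref{propcrit}, it suffices to find $N_1$ such that, for every $\varepsilon>0$, property $\mathrm A_\lambda(2,\nu,N_1,\varepsilon)$ holds when $\gamma$ is small and $\Lambda$ is large.

After a translation and a dilation, we have $u\in\cV(Q_4)$ with $(\cP+\mu)u=0$, where $\mu\ge\max\{1,\Lambda R_0^{-2m}\}$ and $R_0$ now denotes the dilated radius. We write $J=J_\mu$ and $\rho=\mu^{-1/(2m)}$, and assume that $(|Ju|^2)_{Q_4}=1$. By \eqref{cacc}, there is $\mu_0=\mu_0(d,m,n,\delta,\varepsilon)$ such that for $\mu>\mu_0$ we can take $V=0$ and $W=|Ju|$.

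Let $\mu\le\mu_0$. For $h\in(0,1/16)$ to be chosen, take $\gamma$ as in Lemma \ref{lemcomp} and $\Lambda\ge\mu_0(2/h)^{2m}$. Then $R_0\ge2/h$, so Assumption \ref{ass} applies to $Q_{2/h}$. We pass to the corresponding coordinates, which changes $|Ju|$ by a bounded factor, and take $\bar S$ from Lemma \ref{lemcomp}.

Let $L=2(d+2m)$. Fix $\zeta_0,\ldots,\zeta_L\in C_0^\infty(Q_2)$ with $\zeta_L=1$ on $Q_1$ and $\zeta_{j-1}=1$ near $\supp\zeta_j$. Put $U_j=J(\zeta_ju)$. By \eqref{lower} and \eqref{comm},
$$
U_0=Sg,\quad\|g\|_2\le N,\qquad U_j=\rho SB_jU_{j-1},\quad1\le j\le L,
$$
with lower-order matrices satisfying $|B_j|\le N1_{Q_2}$. Define
$$
V_0=U_0,\qquad V_j=\rho\bar SB_jV_{j-1},\quad1\le j\le L.
$$
Then $V_{j+2}=(\rho\bar SB_{j+2}\bar S)(\rho B_{j+1}V_j)$. By Theorem \ref{thmmodel}, Lemma \ref{lemthick}, and \eqref{gain2}, every two steps lower the reciprocal of the integrability exponent by up to $\sigma$. Since $1/2-1/\nu<L\sigma/2$, we obtain
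$$
\|V_L\|_\nu\le N(d,m,n,\delta,\nu).
$$
This constant is independent of $\mu_0$, $h$, and $\varepsilon$.

On the other hand,
$$
U_j-V_j=\rho SB_j(U_{j-1}-V_{j-1})+\rho(S-\bar S)B_jV_{j-1},
$$
and $V_{j-1}$ is of the form $Sf$ or $\bar Sf$ with $\|f\|_2\le N$. By \eqref{comp} and induction, $\|U_L-V_L\|_2\le N(\mu_0)h^{1/2}$. Since $Ju=U_L$ on $Q_1$, we can take for $V$ and $W$ fixed multiples of $|V_L|$ and $|U_L-V_L|$, and choose $h$ small in terms of $\varepsilon$ and $\mu_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

\subsection{Weighted estimates}
We use two known facts about weights. First, if $[w]_{A_p(\bR^{d+1})}\le K_2$, then \eqref{weight} holds with some $q\in(1,\min\{p,2\})$, $\theta$, and $K_1$ depending only on $d,m,p$, and $K_2$; see \cite{Cal}. In particular, $\cM_q$ is bounded on $L_p(w)$.

Second, there is $K_2=K_2(d,m,p_1,p_2,K_0)$ with the following property: if $\|f\|_{L_{p_1}(w)}\le N\|g\|_{L_{p_1}(w)}$ for all $w$ with $[w]_{A_{p_1}(\bR^{d+1})}\le K_2$, then $\|f\|_\bL\le4N\|g\|_\bL$. This is Rubio de Francia's extrapolation theorem in the form of \cite[Theorem 2.5]{DK18}, applied on $\bR\times\bR^{d_2}$ to the $L_{p_1}(w_1)$-norms of $f$ and $g$ in $\hat x$. One uses here that the product of $w_1$ and an $A_{p_1}(\bR\times\bR^{d_2})$ weight belongs to $A_{p_1}(\bR^{d+1})$.

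The dual space $\bL'$ is of the same type as $\bL$. By the two facts, there is $q_*\in(1,2)$, depending only on $d,m,p_1,p_2$, and $K_0$, such that $\cM_{q_*}$ is bounded on $\bL$ and on $\bL'$.

\begin{proposition}\label{propw}
There are $\gamma$, $\Lambda$, and $N$, depending only on $d$, $m$, $n$, $\delta$, $p_1$, $p_2$, and $K_0$, such that Assumption \ref{ass} $(\gamma)$ implies $\|S_\lambda g\|_\bL\le N\|g\|_\bL$ for all $g\in L_2\cap\bL$ and $\lambda\ge\Lambda R_0^{-2m}$.
\end{proposition}

\begin{proof}
By extrapolation we may assume that $\bL=L_p(w)$ with $[w]_{A_p(\bR^{d+1})}\le K_2$. The weights $\min\{w,k\}$ have $A_p$ constants at most $N(p)K_2$, so by monotone convergence we may also assume that $w$ is bounded. Take $q$ and $\theta$ as above, and $\nu>\max\{p/\theta,q'\}$. Choose $\gamma\le\gamma_0(d,\nu')$ and $\Lambda\ge8^{2m}$ so that Theorem \ref{thmLp} holds for the exponents $q$ and $\nu$. Lemma \ref{lemboot}, with $q_0=\nu'$, $\cB_l=0$, and the sequence $u,0,0,\ldots$, gives property $\mathrm A_\lambda(q,\nu,N_1,0)$. It remains to apply Proposition \ref{propcrit}.
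\end{proof}

\subsection{Existence and uniqueness}
From now on we also assume that $\gamma\le\gamma_0(d,q_*)$. Let $u^h$ denote the space-time mollification of $u$ with an even nonnegative kernel supported in $Q_h$, obtained from a fixed one by parabolic dilation. Take smooth functions $\chi_h(x)$ with $\chi_h=0$ on $\Gamma_{3h}$, $\chi_h=1$ outside $\Gamma_{5h}$, and $|D^k\chi_h|\le Nh^{-k}$. Fix a real $\eta\in C_0^\infty(Q_2)$ equal to one on $Q_1$, and put $\eta_R(t,x)=\eta(t/R^{2m},x/R)$. Then
$$
u_{h,R}:=(\chi_h\eta_Ru^h)^h\in C_0^\infty(\bR\times\Omega).
$$

\begin{lemma}\label{lemdense}
Suppose that $u\in\mathring\cW(\Omega_\infty)$, or that $u\in\cV$ and $J_1u\in\bL$. Then
$$
\lim_{h\to0}\lim_{R\to\infty}\|J_1(u_{h,R}-u)\|_\bL=0.
$$
The same is true with $\bL'$ in place of $\bL$.
\end{lemma}

\begin{proof}
Mollifications are dominated by $\cM$. They are therefore uniformly bounded on $\bL$ and converge strongly to the identity. The limit in $R$ removes $\eta_R$, by dominated convergence. So it suffices to show that $J_1((1-\chi_h)u^h)\to0$ in $\bL$.

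Under either hypothesis, \eqref{P1} with $q=q_*$, integrated over a time interval, holds for $u$. In the first case this follows by approximation, because $\bL$ is continuously embedded in $L_{q_*,\mathrm{loc}}$. Let $6h\le\min\{R_0,1\}$ and $x\in\Gamma_{5h}$, and take $y\in\Omega^c$ with $|x-y|<5h$. For $|\alpha|\le m$,
$$
|D^\alpha u^h(t,x)|\le N(|D^\alpha u|)_{Q_{6h}(t,y)}\le Nh^{m-|\alpha|}\cM_{q_*}(1_{\Gamma_{6h}}D^mu)(t,x).
$$
Hence $\|J_1((1-\chi_h)u^h)\|_\bL\le N\|1_{\Gamma_{6h}}D^mu\|_\bL$. This tends to zero, since $\bigcap_h\Gamma_h=\Omega^c$ and $D^mu=0$ almost everywhere on $\bR\times\Omega^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We write the right-hand side of \eqref{main} as $J^*g$. Then \eqref{est} is equivalent to $\|Ju\|_{\bL(\Omega_T)}\le N\|g\|_{\bL(\Omega_T)}$. In the first three steps there are no lower-order terms, and $\lambda\ge\Lambda R_0^{-2m}$.

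\emph{Step 1: existence for $T=\infty$.} If $g$ is bounded and has compact support, the solution in $\cV$ satisfies the estimate by Proposition \ref{propw}. It belongs to $\mathring\cW(\Omega_\infty)$ by Lemma \ref{lemdense}. Such $g$ are dense in $\bL$. Thus $S$ extends to a bounded operator on $\bL$, and $Sg=Ju$ for a solution $u\in\mathring\cW(\Omega_\infty)$. If $g$ vanishes for $t<T_1$, then so does $Sg$.

\emph{Step 2: uniqueness for $T=\infty$.} Let $u\in\mathring\cW(\Omega_\infty)$ satisfy $(\cP+\lambda)u=0$. Let $g$ be bounded with compact support, and let $v\in\cV$ be the solution of the adjoint problem with $Jv=S^*g$. By duality, $Jv\in\bL'$. We test the equation for $v$ with $u_{h,R}$ and the equation for $u$ with $v_{h,R}$, and subtract. The terms with time derivatives add up to $-\int\chi_h\eta_R\,\partial_t(u^h,v^h)$. With $\rA$ as in the proof of Lemma \ref{lemcomp}, we get
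$$
\int(Ju_{h,R},g)=\int\chi_h(\eta_R)_t(u^h,v^h)+\int(\rA Ju_{h,R},Jv)-\int(\rA Ju,Jv_{h,R}).
$$
The first integral on the right tends to zero as $R\to\infty$, since $|u^h||v^h|\in L_1$. By Lemma \ref{lemdense}, the other two cancel in the limit. Hence $\int(Ju,g)=0$, and $u=0$.

\emph{Step 3: $T<\infty$.} A solution satisfying the estimate is obtained by extending $g$ by zero. Let $u\in\mathring\cW(\Omega_T)$ solve the homogeneous system, and let $T_1<T$. Take a smooth $\zeta(t)$ which equals one for $t\le T_1$ and zero for $t\ge(T_1+T)/2$. Then $\zeta u\in\mathring\cW(\Omega_\infty)$, and $(\cP+\lambda)(\zeta u)=\zeta_tu$ vanishes for $t<T_1$. By Steps 1 and 2, $u=0$ for $t<T_1$. Since $T_1$ is arbitrary, $u=0$.

This already proves (ii), because in that case Assumption \ref{ass} holds with $\gamma=0$ and any $R_0$.

\emph{Step 4: lower-order terms.} For $\lambda\ge1$, by \eqref{lower}, the lower-order terms in \eqref{main} have the form $\rho J^*BJu$ with $|B|\le NK$. By the previous steps, solving \eqref{main} in $\mathring\cW(\Omega_T)$ is equivalent to solving
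$$
U=1_{\Omega_T}S(g-\rho BU)
$$
for $U=Ju\in\bL(\Omega_T)$. If $\lambda\ge\Lambda K^{2m}$ with $\Lambda$ large, the right-hand side is a contraction in $U$ with constant at most $1/2$. This proves (i).

For (iii), we apply (i) with $\lambda=\lambda_0$ to the system for $e^{-\lambda_0t}u$. Its solution vanishes for $t<0$ by uniqueness in $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Theorem \ref{thm1} with $T=0$, $\bL=L_p(w(x)\,dx\,dt)$, the parameter $\lambda-1$, and the data $e^tf_\alpha(x)$. Let $v$ be the solution. For every $s>0$, the function $e^sv(t-s,x)$ solves the same problem, and so it equals $v$. Hence $v=e^tu(x)$, where $u=\int_{-1}^0e^{-t}v\,dt\in\mathring W^m_{p,w}(\Omega)$. This $u$ solves the elliptic system, and its estimate follows from \eqref{est}. Conversely, if $u$ is any solution of the elliptic problem, then $e^tu$ solves the parabolic one. This gives uniqueness.
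\end{proof}

\section{Counterexamples}\label{sec8}

The examples below are homogeneous solutions, in the tradition of Meyers \cite{Me}. For $m=1$, the failure of $L_p$-estimates for coefficients $a(t,x_1)$ is due to Krylov \cite{Kr16}, and Dong and Li \cite{DL} showed that it can occur for every $p\ne2$. The point here is that the order is arbitrary and only one prescribed coefficient is perturbed.

\begin{proof}[Proof of Proposition \ref{propsharp}]
Let $\cP^0=\partial_t+(-1)^m\Delta^m$. The coefficients of $\Delta^m=\sum_{|\omega|=m}(m!/\omega!)D^\omega D^\omega$ satisfy \eqref{ell}, and so do their small perturbations. We first find a polynomial $\pi$, parabolically homogeneous of degree $2m$, such that
$$
\cP^0\pi=0,\qquad D^{\alpha+\beta}\pi=1.
$$
In case (i), $(\xi_1^2+\cdots+\xi_k^2)^m$ is not a monomial. Thus $\Delta^m$ and $D^{\alpha+\beta}$ are linearly independent functionals on the homogeneous polynomials of degree $2m$ in $x_1,\ldots,x_k$, and such a $\pi(x_1,\ldots,x_k)$ exists. We put $\varrho=(x_1^2+\cdots+x_k^2)^{1/2}$. In case (ii) we take
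$$
\pi=\frac{x_1^{2m}}{(2m)!}+(-1)^{m+1}t,\qquad\varrho=(t^2+x_1^{4m})^{1/(4m)}.
$$

Let $v=\pi\varrho^{-s}$ with $s\in(0,1)$ small. Every derivative which falls on $\varrho^{-s}$ produces a factor $s$. By homogeneity,
$$
|\cP^0v|\le Ns\varrho^{-s},\qquad|D^{\alpha+\beta}v-\varrho^{-s}|\le Ns\varrho^{-s}.
$$
The pointwise derivatives $v_t$ and $D^jv$, $j\le2m$, are locally square integrable and coincide with the weak ones. The function
$$
b=(-1)^{m+1}\frac{\cP^0v}{D^{\alpha+\beta}v}
$$
depends only on the required variables, and $|b|\le Ns\le\varepsilon$ if $s$ is small. For $u=D^\alpha v$ we have
$$
\cP u=\cP^0u+(-1)^mD^\alpha(bD^\beta u)=D^\alpha\big(\cP^0v+(-1)^mbD^{\alpha+\beta}v\big)=0.
$$
Moreover, $u\in\cV(Q_2)$, while $D^\beta u\ge\varrho^{-s}/2$ is not in $L_p(Q_1)$ for $p\ge(d+2m)/s$.

Suppose that the conclusion of Theorem \ref{thm1} (i) held for such a $p$ and some $\lambda>0$. Since $b$ is invariant under parabolic dilations, we may assume that $\lambda=1$. By Lemma \ref{lemcons}, $S_1$ would be bounded on $L_p$. Lemma \ref{lemboot}, applied to $(\cP+1)u=u$, would then give $D^\beta u\in L_p(Q_1)$. This is a contradiction.
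\end{proof}

\end{document}
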